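\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp thresholds for irregular electromagnetic fields]
{Sharp regularity thresholds for the wave equation for Landau Hamiltonian in a space-time dependent electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how irregular an electromagnetic field can be if the wave equation for the Landau Hamiltonian is to remain well-posed. Let the vector potential have modulus of continuity $\omega$. If $\int_0^1\omega(h)^2h^{-2}dh<\infty$, the Cauchy problem is well-posed and its very weak solutions converge. Regularity in time alone, or in space alone, is enough. If the integral diverges, then for a generic potential the very weak solutions are unbounded in the space of distributions, for all non-zero test data. Finite energy solutions remain unique up to $\omega(h)=h^{1/2}|\log h|$. For every higher power of the logarithm, an arbitrarily small perturbation of the Landau potential admits a non-zero $C^1$ solution with compact support in space and time.
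\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the limits of well-posedness for the wave equation of a charged particle in a distributional electromagnetic field. We show that the vector potential needs half a derivative. Above this level, very weak solutions converge to genuine solutions. Below it they can diverge, and a wave can emerge from zero Cauchy data and later vanish again.

Let $B>0$. The constant magnetic field of strength $2B$ in the plane has the potential $\mathbb A_B=(-Bx_2,Bx_1)$. The magnetic momentum and the Landau Hamiltonian are
$$
\Pi=-i\nabla-\mathbb A_B,\qquad \Hc=\Pi_1^2+\Pi_2^2,
$$
where the customary factor $\frac12$ has been absorbed in the unit of time. The operator $\Hc$ is essentially self-adjoint on $C_0^\infty(\R^2)$, and its spectrum is formed by the Landau levels $2B(2n+1)$, $n\geq0$.

Ruzhansky and Tokmagambetov \cite{RT17} studied the equation $\partial_t^2u+a(t)[\Hc+q(t)]u=0$ with positive distributions $a$ and $q$. Following Garetto and Ruzhansky \cite{GR15}, they took as a \emph{very weak solution} the net of solutions of the mollified problems, and they proved its convergence for Lipschitz coefficients. In their model the vector potential is never perturbed, so the equation splits into ordinary differential equations. Here we keep the speed constant, and let the field be irregular in both time and space:
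\begin{equation}\label{CP}
\left\{\begin{aligned}
\partial_t^2u+(\Pi-A(t,x))^2u+q(t,x)u&=0, && t>0,\ x\in\R^2,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)&=u_1(x), && x\in\R^2 .
\end{aligned}\right.
\end{equation}
The functions $A=(A_1,A_2)$ and $q$ are real and bounded. For a constant $q\geq 0$, this is the Klein--Gordon equation in the electric field $-\partial_tA$ and the magnetic field $2B+\operatorname{curl}A$. Both fields are distributions. For example, a jump of $A$ in time is a $\delta$-shaped electric shock. We ask:
\begin{center}
\emph{For which fields does \eqref{CP} determine the motion, and for which fields do its very weak solutions converge?}
\end{center}
The difficulty is visible in the expansion
$$
(\Pi-A)^2u=\Hc u-A\cdot\Pi u-\Pi\cdot(Au)+|A|^2u .
$$
For bounded $A$, the term $A\cdot\Pi u$ is harmless for data in $H^1\times L^2$, and the term $\Pi\cdot(Au)$ is harmless for data in $L^2\times H^{-1}$. The equation contains both. In terms of the modulus of continuity $\omega$ of $A$, we obtain the following answers.

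\begin{itemize}
\item The condition $\int_0^1\omega(h)^2h^{-2}dh<\infty$ is \emph{necessary and sufficient} for the convergence of very weak solutions for all potentials with modulus $\omega$. Under this condition the problem is well-posed.
\item When the condition fails, divergence is generic. Moreover, potentials tending to zero can add an arbitrary real test function to $q$ in the limit.
\item For $\omega(h)=h^{1/2}|\log h|^\beta$, finite energy solutions are unique for all potentials \emph{if and only if} $\beta\leq1$. For $\beta>1$, and hence in every H\"older class $C^\alpha$ with $\alpha<\frac12$, there are solutions with compact support in space-time.
\end{itemize}

For irregular propagation speeds, the corresponding theory goes back to Colombini, De Giorgi and Spagnolo \cite{CDS79}, who found the log-Lipschitz threshold, and to the non-uniqueness examples of Colombini, Jannelli and Spagnolo \cite{CJS87}. See \cite{GG21,GG26} for recent developments, and \cite{DO15,RT17b,DGL22} for generalised and very weak solutions with singular speeds. In \eqref{CP} the principal part has constant coefficients, so the mechanism has to be different.

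The closest earlier result is that of Colombini and M\'etivier \cite{CM08}. For operators with a log-Lipschitz principal part and with first order terms of both kinds above, they proved local existence and uniqueness when the first order coefficients are in $C^\alpha$, $\alpha>\frac12$. For \eqref{CP}, our positive results reach the exact borderline and need regularity only in time or only in space. Our negative results are the main contribution. They show that the exponent $\frac12$ cannot be lowered, even for a self-adjoint operator with constant principal part. To the best of our knowledge, no such examples were known.

Several ideas are borrowed. The extra term created by small potentials is a wave analogue of the area correction for differential equations driven by paths of H\"older exponent $\frac12$, see Sussmann \cite{S91} and Lyons \cite{L98}. The role of time is played here by a null coordinate. The use of Baire category follows Ghisi and Gobbino \cite{GG21}, and the logarithmic uniqueness argument is in the spirit of Yudovich \cite{Y63}. As in \cite{CJS87}, in the non-uniqueness example we write down the solution first and read coefficients off it. We do so in the polar variables of Madelung \cite{M27}.

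The results are stated in Section \ref{SEC:results}. Section \ref{SEC:Fourier} contains the basic estimates. Well-posedness is proved in Section \ref{SEC:wp}, divergence in Section \ref{SEC:div}, uniqueness in Section \ref{SEC:un}, and non-uniqueness in Section \ref{SEC:non}. Section \ref{SEC:n} deals with $\R^{2d}$.

\section{The main results}\label{SEC:results}

We fix $T>0$. As in \cite{RT17}, $H^s_\Hc$ is the Sobolev space with norm $\|\Hc^{s/2}f\|_{L^2}$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ which vanishes at $0$ and is constant on $[1,\infty)$. We write $\omega_\beta$ for a modulus equal to $h^{1/2}|\log h|^\beta$ for small $h$. The decisive condition is
\begin{equation}\label{Dini}
S(\omega)^2:=\int_0^\infty\frac{\omega(h)^2}{h^2}\,dh<\infty .
\end{equation}

\begin{defi}
(i) The space $C^\omega$ consists of the maps $A:\R^3\to\R^2$ with
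$$
\|A\|_{C^\omega}=\sup|A|+\sup_{X\neq Y}\frac{|A(X)-A(Y)|}{\omega(|X-Y|)}<\infty .
$$
The closure of $C_0^\infty$ in $C^\omega$ is denoted by $c^\omega$.

(ii) We write $(A,q)\in\mathcal A(\omega,K)$ if $A=A'+A''$, where $A',A'',q$ are real, measurable and bounded by $K$ on $\R^3$, and
$$
|A'(t,x)-A'(t,\tilde x)|\leq K\omega(|x-\tilde x|),\qquad
|A''(t,x)-A''(\tilde t,x)|\leq K\omega(|t-\tilde t|).
$$
\end{defi}

The positive results hold in the large class (ii). It allows electric shocks through $A'$, and magnetic fields concentrated on curves through $A''$. The negative results hold already in the small class (i).

Fix $\psi\in C_0^\infty(\R^3)$ with $\psi\geq0$ and $\int\psi=1$, and let $\psi_\eps=\eps^{-3}\psi(\cdot/\eps)$.

\begin{defi}
The \emph{very weak solution} of \eqref{CP} is the net $(u_\eps)_{0<\eps\leq1}$ of solutions with the same data and with coefficients $A*\psi_\eps$ and $q*\psi_\eps$.
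\end{defi}

In \cite{GR15,RT17} the mollifier shrinks at a slow rate, in order to obtain polynomial bounds in $\eps$. A continuous change of the parameter affects neither convergence nor unboundedness, so we omit it.

We look for solutions such that, for all large $\gamma$,
\begin{equation}\label{class}
e^{-\gamma t}\one_{t>0}(u-u_0)\in\X:=H^{1/2}(\R;L^2)\cap H^{-1/2}(\R;H^1_\Hc).
\end{equation}
Under \eqref{Dini}, the products in the equation extend to this class by continuity (Lemma \ref{L:mult}). The Cauchy problem is understood in the usual weak form \eqref{weak}.

\begin{thm}[Well-posedness and convergence]\label{T:wp}
Assume \eqref{Dini}, and let $(A,q)\in\mathcal A(\omega,K)$. For $(u_0,u_1)\in H^1_\Hc\times L^2$, the problem \eqref{CP}, with a right-hand side $f\in L^2(0,T;H^{-1/2}_\Hc)$ extended by zero, has a unique solution in the class \eqref{class}. It satisfies
\begin{equation}\label{est}
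\|u\|_{C([0,T];H^{1/2}_\Hc)}\leq C\big(\|u_0\|_{H^1_\Hc}+\|u_1\|_{L^2}+\|f\|_{L^2(0,T;H^{-1/2}_\Hc)}\big),
\end{equation}
where $C$ depends only on $B$, $T$, $K$ and an upper bound for $S(\omega)$.

If $(A_k,q_k)\in\mathcal A(\omega,K)$ and $(A_k',A_k'',q_k)\to(A',A'',q)$ almost everywhere, then the corresponding solutions converge to $u$ in $C([0,T];H^{1/2}_\Hc)$. In particular, the very weak solution converges to the solution of \eqref{CP}, for every mollifier.
\end{thm}

Condition \eqref{Dini} cannot be weakened. Below, $u[A,q]$ denotes the solution of \eqref{CP} for smooth coefficients and given data.

\begin{thm}[Divergence]\label{T:div}
Let $\omega$ be any modulus for which \eqref{Dini} fails, and let $q$ be a real constant.
\begin{itemize}
\item[(i)] There is a dense $G_\delta$ set of potentials $A\in c^\omega$ with the following property. For all $u_0,u_1\in C_0^\infty(\R^2)$, not both zero, and for every open interval $I\subset(0,T)$, the very weak solution is unbounded in $\mathcal D'(I\times\R^2)$ as $\eps\to0$.
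\item[(ii)] For every real $\mu\in C_0^\infty((0,T)\times\R^2)$ there are $A_k\in C_0^\infty$ with $\|A_k\|_{C^\omega}\to0$ such that, for all $u_0,u_1\in C_0^\infty(\R^2)$,
$$
u[A_k,q]\to u[0,q+\mu]\quad\text{in } C([0,T];L^2).
$$
\end{itemize}
\end{thm}

We call $u$ a \emph{finite energy solution} if $u,\partial_tu,\Pi u\in L^2((0,T)\times\R^2)$ and the equation holds in distributions. This makes sense for all bounded $A$ and $q$, since $(\Pi-A)u\in L^2$. The Cauchy data are then defined in $L^2\times H^{-1}_\Hc$.

\begin{thm}[Uniqueness]\label{T:un}
Let $(A,q)\in\mathcal A(\omega_1,K)$. Then every finite energy solution of \eqref{CP} with zero data is zero.
\end{thm}

\begin{thm}[Non-uniqueness]\label{T:non}
Let $\beta>1$ and $\eta>0$, and let $q$ be a real constant. There are a compactly supported potential $A$ with $\|A\|_{C^{\omega_\beta}}<\eta$, and a non-zero function $u\in C^1(\R^3)$ with compact support in $(0,T)\times\R^2$, such that
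$$
\partial_t^2u+(\Pi-A)^2u+qu=0\quad\text{in }\mathcal D'(\R^3).
$$
\end{thm}

Since $|u|$ is gauge invariant, this is not an effect of a bad gauge. In the scale $\omega_\beta$ there are thus three regimes. For $\beta<-\frac12$ the problem is well-posed. For $-\fr12\leq\beta\leq1$, which includes $C^{1/2}$, uniqueness holds but very weak solutions generically diverge. For $\beta>1$ uniqueness is lost as well.

\section{Fourier analysis in time and space}\label{SEC:Fourier}

We put $P=\partial_t^2+(\Pi-A)^2+q$, and denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the inner product of $L^2(\R^3)$.

We first recall the classical case. Suppose that $\nabla_xA'$, $\partial_tA''$ and $\partial_t^2A''$ are bounded. With $\Pi'=\Pi-A''$ we have
$$
(\Pi-A)^2=\Pi'^2-2A'\cdot\Pi'+i\operatorname{div}A'+|A'|^2 .
$$
By \cite[Ch.~3, \S8]{LM72} and Duhamel's formula, the equation $Pu=f\in L^1_{\rm loc}(\R;L^2)$ has a unique solution in $C(\R;H^1_\Hc)\cap C^1(\R;L^2)$ with given data. Its energy $e(t)^2=\|\partial_tu\|_{L^2_x}^2+\|\Pi'u\|^2_{L^2_x}$ satisfies
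\begin{equation}\label{energy}
|e'|\leq C_Ke+C_K\big(1+\|\nabla_xA'\|_\infty+\|\partial_tA''\|_\infty\big)\|u\|_{L^2_x}+\|f\|_{L^2_x}.
\end{equation}
For smooth coefficients, supports propagate with speed at most one.

For $\gamma\geq1$ set
$$
\Lambda=(\gamma^2+\Hc)^{1/2},\qquad\Theta=(\gamma^2-\partial_t^2)^{1/2},\qquad
\|V\|_\X^2=\|\Theta^{1/2}V\|^2+\|\Theta^{-1/2}\Lambda V\|^2 .
$$
We take the Fourier transform in $t$, with dual variable $\tau$, and expand in the Landau levels $\lambda^2$, $\lambda>0$. With $z=\gamma+i\tau$, the space $\X$ and its dual $\X'$ become $L^2$ spaces with weights $\mathfrak m$ and $\mathfrak m^{-1}$, where
$$
\mathfrak m=|z|+\frac{\gamma^2+\lambda^2}{|z|}.
$$
The space $\Ec=\{V: V,\partial_tV,\Pi V\in L^2(\R^3)\}$ is densely embedded in $\X$. Each of the quantities
\begin{equation}\label{five}
\gamma^{1/2}\|V\|,\quad\|\Lambda^{1/2}V\|,\quad\|\Theta^{1/2}V\|,\quad\|\Theta^{-1/2}\Pi_jV\|,\quad\|\Lambda^{-1/2}\Pi_jV\|
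\end{equation}
is at most $\|V\|_\X$. For the last one, interpolate between $\|\Pi_jV\|\leq\|\Lambda V\|$ and the dual bound $\|\Lambda^{-1}\Pi_jV\|\leq\|V\|$.

Let $G$ be the multiplier $(z^2+\lambda^2)^{-1}$, the inverse of $(\partial_t+\gamma)^2+\Hc$. It is the convolution in time with $\one_{t>0}e^{-\gamma t}\Hc^{-1/2}\sin(t\Hc^{1/2})$.

\begin{lem}\label{L:G}
We have $\|G\|_{\X'\to\X}\leq4/\gamma$. Moreover, $G$ maps $\X'$ boundedly into $C_b(\R;H^{1/2}_\Hc)$.
\end{lem}

\begin{proof}
Both numbers $|z\pm i\lambda|$ are at least $\gamma$, and one of them is at least $|z|$. Hence
$$
\mathfrak m\leq3|z|+\frac{|z^2+\lambda^2|}{|z|}\leq\frac4\gamma\,|z^2+\lambda^2|,
$$
which gives the first claim. For fixed $\gamma$, the function $\mathfrak m|z^2+\lambda^2|^{-2}$ is at most $C\lambda^{-2}$ for $|\tau|\leq\lambda/2$, and at most $C\lambda^{-1}(1+(|\tau|-\lambda)^2)^{-1}$ otherwise. Its integral in $\tau$ is therefore at most $C/\lambda$. The second claim follows by Fourier inversion and the Cauchy--Schwarz inequality.
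\end{proof}

\begin{lem}\label{L:mult}
Let $(A,q)\in\mathcal A(\omega,K)$ and $S=S(\omega)<\infty$. The maps $V\mapsto\Pi\cdot(AV)$ and $V\mapsto A\cdot\Pi V$ extend from $\Ec$ to operators $\X\to\X'$ of norm at most $CK(1+\gamma^{-1/2}S)$, with an absolute constant $C$. They converge strongly when $A'$ and $A''$ converge almost everywhere within this class.
\end{lem}

\begin{proof}
Let either $a=A_j'$ and $L=\Lambda$, or $a=A_j''$ and $L=\Theta$. We use the quadratic interpolation functional
$$
J(h,V)^2=\inf_W\big(\|V-W\|^2+h^2\|LW\|^2\big)=\big(h^2L^2(1+h^2L^2)^{-1}V,V\big),
$$
for which $\int_0^\infty J(h,V)^2h^{-2}dh=\frac\pi2\|L^{1/2}V\|^2$. The minimiser $W=(1+h^2L^2)^{-1}V$ satisfies $\|W\|\leq\|V\|$.

Let $a_h$ be a mollification of $a$ at scale $h$, in $x$ in the first case and in $t$ in the second. Then $|a-a_h|\leq K\omega(h)$. Since $\|\Lambda W\|^2=\gamma^2\|W\|^2+\|\Pi W\|^2$, and similarly for $\Theta$, the Leibniz rule gives
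$$
\|L(a_hW)\|\leq K\|LW\|+CKh^{-1}\omega(h)\|W\|.
$$
Using $a_hW$ as a competitor, we get
\begin{equation}\label{J}
J(h,aV)\leq CK\big(J(h,V)+\omega(h)\|V\|\big).
\end{equation}
Thus $\|L^{1/2}(aV)\|\leq CK(\|L^{1/2}V\|+S\|V\|)$. As
$$
|(aV,\Pi_j\Phi)|\leq\|L^{1/2}(aV)\|\,\|L^{-1/2}\Pi_j\Phi\|,
$$
the bound for the first operator follows from \eqref{five}. The second operator is its adjoint.

Now let $a_k\to0$ almost everywhere, with uniform bounds. Then $J(h,a_kV)\leq\|a_kV\|\to0$, so $\|L^{1/2}(a_kV)\|\to0$ by \eqref{J} and dominated convergence. For the second operator it is enough to note that $\|a_k\Pi_jV\|\to0$ for $V$ in the dense subspace $\Ec$.
\end{proof}

Put $\Bc V=-\Pi\cdot(AV)-A\cdot\Pi V+(|A|^2+q)V$. The two lemmas give a constant $C_0=C_0(K)$ such that
\begin{equation}\label{contr}
\|G\Bc\|_{\X\to\X}\leq\tfrac12\qquad\text{for }\gamma\geq C_0\big(1+S(\omega)^{2/3}\big).
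\end{equation}
For such $\gamma$, let $V=e^{-\gamma t}v\in\X$ and $F=e^{-\gamma t}Pv\in L^2$. Then $V+G\Bc V=GF$, and \eqref{five} yields
\begin{equation}\label{L2}
\|e^{-\gamma t}v\|\leq8\gamma^{-2}\|e^{-\gamma t}Pv\| .
\end{equation}

\section{Proof of Theorem \ref{T:wp}}\label{SEC:wp}

In terms of $v=\one_{t>0}(u-u_0)$, the Cauchy problem is the equation
\begin{equation}\label{weak}
Pv=\delta_{t=0}\otimes u_1+\one_{t>0}\big(f-(\Pi-A)^2u_0-qu_0\big)\quad\text{in }\mathcal D'(\R^3).
\end{equation}
Fix $\gamma$ as in \eqref{contr}. Set $g=(\Pi-A''(0,\cdot))u_0\in L^2$ and $\tilde A=\one_{t>0}(A-A''(0,\cdot))$, and note that $(\tilde A,0)\in\mathcal A(\omega,2K)$. For $V=e^{-\gamma t}v\in\X$, equation \eqref{weak} is equivalent to
\begin{equation}\label{fixed}
V=W+G(F-\Bc V),
\end{equation}
where
\begin{align*}
W&=\one_{t>0}e^{-\gamma t}\Big(\Hc^{-1/2}\sin(t\Hc^{1/2})u_1-\Hc^{-1}\big(1-\cos(t\Hc^{1/2})\big)\Pi\cdot g\Big),\\
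F&=\Pi\cdot\big(\tilde A\,e^{-\gamma|t|}u_0\big)+\one_{t>0}e^{-\gamma t}\big(f+A\cdot(\Pi-A)u_0-qu_0\big).
\end{align*}
Since $\Pi\cdot g\in H^{-1}_\Hc$, we have $W\in\Ec\cap C_b(\R;H^1_\Hc)$. Since $e^{-\gamma|t|}u_0\in\Ec$, Lemma \ref{L:mult} and \eqref{five} give $F\in\X'$. Both norms are bounded by the right-hand side of \eqref{est}. By \eqref{contr}, equation \eqref{fixed} has a unique solution $V\in\X$, given by a Neumann series. Lemma \ref{L:G} applied to \eqref{fixed} proves \eqref{est}.

The operator $G$ preserves the property of being supported in $t\geq0$. So does $\Bc$, since a one-sided mollification in time approximates such elements of $\X$ by such elements of $\Ec$. Hence $V=0$ for $t<0$. For $\gamma'>\gamma$, the function $e^{-(\gamma'-\gamma)t}V$ then lies in $\X$ and solves the corresponding equation. So $v$ does not depend on $\gamma$. In the classical case, \eqref{energy} shows that the classical solution belongs to the class \eqref{class}, and therefore coincides with $u$.

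Finally, let the coefficients converge as in the theorem. By equicontinuity in time, $A_k''(0,x)\to A''(0,x)$ for almost every $x$. Hence $W_k\to W$ in $\Ec\cap C_b(\R;H^1_\Hc)$. By Lemma \ref{L:mult} and dominated convergence, $F_k\to F$ in $\X'$ and $\Bc_k\to\Bc$ strongly. The uniform bound \eqref{contr} gives $V_k\to V$ in $\X$. Then \eqref{fixed} and Lemma \ref{L:G} give convergence in $C_b(\R;H^{1/2}_\Hc)$. Mollification preserves $\mathcal A(\omega,K)$ and converges almost everywhere, so this applies to very weak solutions. \qed

\section{Proof of Theorem \ref{T:div}}\label{SEC:div}

In this section \eqref{Dini} fails. We use waves travelling at the speed of light, whose profiles are small closed curves in $\mathbb C$ enclosing a fixed signed area.

\begin{lem}\label{L:prof}
There are finite sums $f_n(p)=\sum_{j\geq n}c_{n,j}e^{i2^jp}$, with $c_{n,j}\geq0$, such that
$$
\sum_j2^jc_{n,j}^2=1,\qquad\tilde\omega_n(h):=\sum_jc_{n,j}\min(1,2^jh)\leq Cn^{-1/2}\omega(h).
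$$
Moreover, $\sup_nS(\tilde\omega_n)<\infty$, and both $f_nf_n'$ and $\bar f_nf_n'-i$ tend to zero in $H^{-1/2}(\mathbb T)$, where $\mathbb T=\R/2\pi\mathbb Z$.
\end{lem}

\begin{proof}
Put $x_j=\min(1,2^{j/2}\omega(2^{-j}))$ for $j\geq0$, so that $\sum x_j^2=\infty$. Let
$$
\mathcal J=\{j: x_k\leq2^{|k-j|/4}x_j\text{ for all }k\}.
$$
Given $k$, an index $j$ maximising $2^{-|k-j|/4}x_j$ belongs to $\mathcal J$ by the triangle inequality, and it satisfies $x_k\leq2^{-|k-j|/4}x_j$. Therefore $\sum_{j\in\mathcal J}x_j^2=\infty$.

By monotonicity and concavity, each of the numbers $2^{-j/2}x_j\min(1,2^jh)$ is at most $\omega(h)$. Along $\mathcal J$ they increase geometrically while $2^jh\leq1$, and decrease geometrically afterwards. So their sum over $\mathcal J$ is at most $C\omega(h)$. Choose a finite set $\mathcal J_n\subset\mathcal J\cap[n,\infty)$ with $\Sigma_n=\sum_{\mathcal J_n}x_j^2\geq n$. Put $c_j=c_{n,j}=\Sigma_n^{-1/2}2^{-j/2}x_j$ on $\mathcal J_n$, and $c_j=0$ elsewhere. This gives the first two assertions.

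Direct integration and Schur's test give
$$
S(\tilde\omega_n)^2=\sum_{j,k}c_jc_k2^{\min(j,k)}(2+|j-k|\log2)\leq C\sum_j2^jc_j^2=C .
$$
The mean value of $\bar f_nf_n'$ is $i$. A non-zero number $2^j\pm2^k$ has absolute value at least $2^{j-1}$, and has at most two such representations for each choice of the sign. So the squares of the two $H^{-1/2}$ norms are at most $C\sum_{j,k}2^jc_j^2c_k^2\leq C2^{-n}$.
\end{proof}

\begin{prop}\label{P:mass}
Let $A\in C_0^\infty$, and let $q$ be smooth, real and bounded. Let $\mu\in C_0^\infty((0,T)\times\R^2)$ be real, let $\Kc\subset H^1_\Hc\times L^2$ be compact, and let $\eta>0$. Then there is $\tilde A\in C_0^\infty$ with $\|\tilde A-A\|_{C^\omega}<\eta$ such that
$$
\|u[\tilde A,q]-u[A,q+\mu]\|_{C([0,T];L^2)}<\eta\quad\text{for all data in }\Kc .
$$
\end{prop}

\begin{proof}
If $\chi\in C_0^\infty((0,T)\times\R^2)$ is real and equals $1$ on the support of $\mu$, then $\mu=(\chi+\mu/4)^2-(\chi-\mu/4)^2$. We can apply the result twice, so it suffices to treat $\mu=\pm\zeta^2$ with a real test function $\zeta$.

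\emph{Step 1: the limit system.} Fix a complex $g\in C_0^\infty((0,T)\times\R^2)$. Write $f=f_n(t-x_1)$ and $f'=f_n'(t-x_1)$, and put
$$
a_n=gf+\bar g\bar f,\qquad A^{(n)}=A+(a_n,0).
$$
The function $a_n$ has modulus of continuity $C_g\tilde\omega_n$, and $\|f_n\|_\infty\leq\tilde\omega_n(1)\to0$. Thus $A^{(n)}\to A$ in $C^\omega$. Using the moduli $\tilde\omega_n(h)+\min(1,h)$, we also see that \eqref{est} holds for $(A^{(n)},q)$ uniformly in $n$.

Let $D=\Pi_1-A_1$ and $L=\partial_t+iD$. The perturbed operator is
$$
P_n=P-2a_nD+i\,\partial_{x_1}a_n+a_n^2 .
$$
For smooth $w$ we have $D(wf)=fDw+if'w$ and $P(wf)=fPw+2f'Lw$, and likewise with $\bar f$. Take $u_0,u_1\in C_0^\infty$, and solve
\begin{equation}\label{system}
PU=gw_--\bar gw_+,\qquad2Lw_+=igU,\qquad2Lw_-=i\bar gU,
\end{equation}
with data $(u_0,u_1)$ for $U$ and zero data for $w_\pm$. In the unknowns $(U,\partial_tU,\nabla U,w_\pm)$ this is a symmetric hyperbolic system with constant principal part and smooth coefficients. Its solution is smooth and compactly supported in $x$, and $w_\pm$ vanish near $t=0$.

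For $U_n=U+w_+f+w_-\bar f$, the two transport equations cancel the terms of $P_nU_n$ which are linear in $f',\bar f'$ and free of $f,\bar f$. What remains is
$$
P_nU_n=PU-i(gf'+\bar g\bar f')(w_+f+w_-\bar f)-2i(gf+\bar g\bar f)(w_+f'+w_-\bar f')+O(\|f_n\|_\infty).
$$
On $[0,T]$ the error is supported in a fixed compact set. If we replace $\bar ff'$ by $i$, $f\bar f'$ by $-i$, and $ff'$ and $\bar f\bar f'$ by $0$, the main terms become $PU-gw_-+\bar gw_+=0$. So, up to the error, $P_nU_n$ is a sum of four terms $\phi(t,x)h_n(t-x_1)$. Here $\phi\in C_0^\infty$ is fixed, and $h_n\to0$ in $H^{-1/2}(\mathbb T)$ by Lemma \ref{L:prof}.

The map $h\mapsto\phi(t,x)h(t-x_1)$ is bounded from $H^{-s}(\mathbb T)$ to $H^{-s}_\Hc$ for $s=0,1$, uniformly in $t$. By interpolation this holds for $s=\frac12$. Hence $P_nU_n\to0$ in $L^2(0,T;H^{-1/2}_\Hc)$. Applying \eqref{est} to $u[A^{(n)},q]-U_n$, we obtain
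$$
u[A^{(n)},q]\to U\quad\text{in }C([0,T];L^2).
$$
The solution operators are uniformly bounded on $H^1_\Hc\times L^2$. So this convergence extends to all such data, and it is uniform on $\Kc$.

\emph{Step 2: localisation.} Take $g=|M|^{1/2}e^{iMt}\zeta$ with $M\in\R\setminus\{0\}$. Let $\mathcal T(t,t')$ be the propagator of $L$. It is a translation followed by multiplication by a phase, so it is unitary on $L^2(\R^2)$. One integration by parts in Duhamel's formula gives
$$
w_\pm=\pm\frac{|M|^{1/2}}{2M}\Big(e^{\pm iMt}\zeta U-\int_0^te^{\pm iMt'}\mathcal T(t,t')L(\zeta U)(t')\,dt'\Big).
$$
With $\pm$ now standing for the sign of $M$, the first equation in \eqref{system} becomes
$$
(P\pm\zeta^2)U=\pm\mathcal R_MU,\qquad
\mathcal R_MU=\zeta\int_0^t\cos(M(t-t'))\,\mathcal T(t,t')L(\zeta U)(t')\,dt' .
$$
Uniformly in $M$, we have $\|\mathcal R_MU(t)\|_{L^2}\leq C\int_0^t(\|U\|_{H^1_\Hc}+\|\partial_tU\|_{L^2})\,dt'$. By \eqref{energy} and Gronwall's lemma, this equation satisfies an energy estimate which is uniform in $M$.

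Let $U_\infty=u[A,q\pm\zeta^2]$. The difference $U-U_\infty$ solves the same equation with zero data and with the source $\pm\mathcal R_MU_\infty$. As $M\to\pm\infty$, the source tends to zero in $L^1(0,T;L^2)$, by the Riemann--Lebesgue lemma and dominated convergence. Hence $U\to U_\infty$ in $C([0,T];L^2)$, uniformly on $\Kc$. We conclude by choosing first $M$ and then $n$.
\end{proof}

Let $\Kc_k$ be the set of data supported in $|x|\leq k$ whose norm in $H^2\times H^1$ is at most $k$. It is compact in $H^1_\Hc\times L^2$. Part (ii) of Theorem \ref{T:div} follows from the proposition with $A=0$, $\Kc=\Kc_k$ and $\eta=1/k$.

We turn to part (i). Let $\Kc_k'$ consist of the data in $\Kc_k$ for which either $\|u_0\|_{L^2}\geq1/k$, or $u_0=0$ and $\|u_1\|_{L^2}\geq1/k$. These sets are compact, and each non-zero pair of test functions lies in $\Kc_k'$ for all large $k$. We consider only those $k$ for which $\Kc_k'\neq\emptyset$. Choose non-zero $\theta_l\in C_0^\infty(0,T)$, $l\geq1$, so that every open subinterval contains the support of one of them. Define
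$$
\mathcal G_{k,l}=\Big\{A\in c^\omega:\ \min_{\Kc_k'}\|\theta_l\,u[A*\psi_\eps,q]\|_{H^{-k}(\R^3)}>k\ \text{ for some }\eps<1/k\Big\}.
$$
By \eqref{energy}, the solution operator is norm continuous with respect to the $C^1$ norm of a smooth potential. Hence $\mathcal G_{k,l}$ is open.

To prove density, let $A\in C_0^\infty$ and $u=u[A,q]$. As $t\to0$ we have $u(t)\to u_0$, and $u(t)/t\to u_1$ if $u_0=0$, in $L^2$ and uniformly on $\Kc_k'$. So there is $t_0>0$, to the left of the support of $\theta_l$, such that $u(t_0)\neq0$ for all these data. Let $\mathcal U(t,t')$ be the solution operator of $P$ for data $(0,\cdot)$ at time $t'$, and put $\tilde u(t)=\mathcal U(t,t_0)u(t_0)$. By uniqueness, $\theta_l\tilde u\neq0$. By compactness, $\|\theta_l\tilde u\|_{H^{-k}}$ has a positive minimum on $\Kc_k'$. Fix $\ell$ so large that
$$
\min_{\Kc_k'}\|\theta_l(u+\ell\tilde u)\|_{H^{-k}}>k .
$$
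Let $\mu=-\ell\phi_\delta(t-t_0)\chi(x)$. Here $\phi_\delta$ is a mollifier in time, and $\chi\in C_0^\infty$ is real and equals $1$ for $|x|\leq k+T$. The solution $u^\delta=u[A,q+\mu]$ satisfies
$$
u^\delta(t)=u(t)+\ell\int_0^t\phi_\delta(t'-t_0)\,\mathcal U(t,t')u^\delta(t')\,dt' .
$$
Since $\|\mathcal U(t,t')\|_{L^2\to L^2}\leq C|t-t'|$, we have $u^\delta-u=O(\delta)$ in $L^2$ on the support of $\phi_\delta(\cdot-t_0)$. Consequently $\theta_lu^\delta\to\theta_l(u+\ell\tilde u)$ in $L^2$ as $\delta\to0$, uniformly on $\Kc_k'$.

Fix a small $\delta$. Proposition \ref{P:mass} gives $\tilde A\in C_0^\infty$, arbitrarily close to $A$ in $C^\omega$, with $\min_{\Kc_k'}\|\theta_lu[\tilde A,q]\|_{H^{-k}}>k$. As $\tilde A*\psi_\eps\to\tilde A$ in $C^1$, we have $\tilde A\in\mathcal G_{k,l}$.

By Baire's theorem, $\bigcap_{k,l}\mathcal G_{k,l}$ is a dense $G_\delta$ set. Take $A$ in it, non-zero test data, and $\theta_l$ supported in $I$. There are $\eps_k\to0$ such that $\|\theta_lu_{\eps_k}\|_{H^{-k}}>k$ for all large $k$. These functions have a common compact support. If $(u_{\eps_k})$ were bounded in $\mathcal D'(I\times\R^2)$, the Banach--Steinhaus theorem would make them bounded in some $H^{-k_0}$, which is impossible. \qed

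\section{Proof of Theorem \ref{T:un}}\label{SEC:un}

Write $\omega=\omega_1$, and extend $u$ by zero to $t<0$. Then $Pu=0$ for $t<T$. We may assume that $A'=0$, $q=0$ and $A''(t,x)=A''(0,x)$ for $t<0$. All norms in this proof are taken over $t<T$.

For small $h>0$, mollify $A'$ in $x$ and $A''$ in $t$ at scale $h$. Denote the resulting potential by $A_h$ and the operator by $P_h$. Then $|A-A_h|\leq C\omega(h)$, and $(A_h,q)\in\mathcal A(\tilde\omega,CK)$ with $\tilde\omega(r)=\min(\omega(r),r\omega(h)/h)$. We have
$$
S(\tilde\omega)^2=\frac{\omega(h)^2}{h}+\int_h^\infty\frac{\omega(r)^2}{r^2}\,dr\leq C|\log h|^3 .
$$
So \eqref{contr} holds for $P_h$ with $\gamma=C_1|\log h|$, where $C_1$ depends only on $K$.

Put $U=\|e^{-\gamma t}u\|$. Let $\varphi$ be the classical solution of $P_h\varphi=\one_{t<T}e^{-2\gamma t}u$ which vanishes for $t>T$. Its energy is constant for $t<-1$, so $e^{\gamma t}\varphi\in\Ec$. Estimate \eqref{L2}, with time reversed, gives
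$$
\|e^{\gamma t}\varphi\|\leq8\gamma^{-2}U .
$$
Integrating \eqref{energy} backwards from $T$ and using Young's inequality for convolutions, we then get
$$
\|e^{\gamma t}\Pi\varphi\|\leq\frac C\gamma\Big(U+\frac{\omega(h)}h\|e^{\gamma t}\varphi\|\Big)+K\|e^{\gamma t}\varphi\|
\leq C\Big(1+\frac{\omega(h)}{h\gamma^3}\Big)U .
$$
Test the equation for $\varphi$ with $u$, test the equation for $u$ with $\varphi$, and subtract. This is legitimate by density, since $u=0$ for $t<0$ and $\varphi=0$ for $t>T$. We obtain
\begin{align*}
U^2&=\big((\Pi-A_h)u,(\Pi-A_h)\varphi\big)-\big((\Pi-A)u,(\Pi-A)\varphi\big)\\
&\leq C\omega(h)\Big(U\|e^{\gamma t}\Pi\varphi\|+(U+\|\Pi u\|)\|e^{\gamma t}\varphi\|\Big)\\
&\leq C\Big(\omega(h)+\frac{\omega(h)^2}{h\gamma^3}\Big)U^2+C\omega(h)\|\Pi u\|\,U .
\end{align*}
The coefficient of $U^2$ is $O(1/|\log h|)$. Hence $U\leq C\omega(h)\|\Pi u\|$ for small $h$. With $T_1=\min(T,1/(4C_1))$, it follows that
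$$
\|u\|_{L^2((0,T_1)\times\R^2)}\leq e^{\gamma T_1}U\leq Ch^{1/4}|\log h|\,\|\Pi u\|\to0\qquad(h\to0).
$$
So $u=0$ for $t<T_1$. The length of this step does not depend on the starting time, and finitely many steps cover $(0,T)$. \qed

\section{Proof of Theorem \ref{T:non}}\label{SEC:non}

We first solve a one-dimensional problem up to a small scalar potential. That potential will then be absorbed in the angular component of $A$.

\begin{prop}\label{P:1d}
Let $\beta>1$ and $\delta,\eta>0$, and let $\Omega=\{(t,r):|t-r|<\delta,\ |t+r|<\delta\}$. There are real functions $a,m$ on $\overline\Omega$ whose $C^{\omega_\beta}(\overline\Omega)$ norms are less than $\eta$, and a function $v\in C^1(\R^2)$ with $\{v\neq0\}=\Omega$, such that
\begin{equation}\label{1d}
\partial_t^2v-(\partial_r-ia)^2v+mv=0\quad\text{in }\mathcal D'(\R^2).
\end{equation}
\end{prop}

\begin{proof}
We use the null coordinates $p=t-r$ and $s=t+r$. The subscripts $t,r,p,s,y$ denote derivatives.

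\emph{Step 1: polar variables.} Let $R\in C^2(\Omega)$ be positive and let $\Psi\in C^\infty(\Omega)$ be real. Define
\begin{align}
m&=-4\big(R^{-1}R_{ps}+R^{-4}\Psi_p\Psi_s\big),\label{m}\\
E&=(R^{-2}\Psi_r)_r-(R^{-2}\Psi_t)_t=-4R^{-2}\Psi_{ps}+4R^{-3}(R_p\Psi_s+R_s\Psi_p).\label{E}
\end{align}
Let $a\in C^1(\Omega)$ be real with $a_t=E$. As $\Omega$ is convex, there is a real $\theta\in C^2(\Omega)$ with
\begin{equation}\label{theta}
\theta_t=R^{-2}\Psi_r,\qquad\theta_r-a=R^{-2}\Psi_t .
\end{equation}
Then $v=Re^{i\theta}$ solves \eqref{1d} in $\Omega$. Indeed, after division by $e^{i\theta}$, the imaginary and real parts of \eqref{1d} amount to
$$
(R^2\theta_t)_t=\big(R^2(\theta_r-a)\big)_r,\qquad
R_{tt}-R_{rr}+R\big((\theta_r-a)^2-\theta_t^2\big)+mR=0,
$$
and these follow from \eqref{theta} and \eqref{m}. We have to choose $R$ and $\Psi$ so that $R$ decays rapidly at $\partial\Omega$, while $a$ and $m$ are small.

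\emph{Step 2: a class of series.} Fix $\kappa\geq1$ so that $\beta'=1+2/\kappa<\beta$. Put
$$
\rho(p)=(\delta^2-p^2)^{-\kappa},\qquad y=\rho(s),\qquad\sigma=\sigma_0+\rho(p)+y,\qquad N=3^{\sigma/10}.
$$
Note that $|\rho^{(k)}|\leq C_k\rho^{1+k/\kappa}$. The number $\sigma_0$ is a large parameter, and all constants below are independent of it.

For $c\in\R$, let $\Sc^c$ be the class of countable sums $F=\sum_\iota F_\iota(p,s)e^{i\nu_\iota p}$, with $F_\iota\in C^\infty(\Omega)$ and $\nu_\iota\in\R$, such that for every multi-index $k$
$$
\sum_\iota\Big(1+\frac{|\nu_\iota|}N\Big)|\partial^kF_\iota|\leq C_k\sigma^{C_k}N^c\quad\text{in }\Omega .
$$
By the Sobolev inequality on small discs, such a series converges locally in $C^1$, and
\begin{equation}\label{S}
|F|\leq C\sigma^CN^c,\qquad|\nabla F|\leq C\sigma^CN^{c+1}.
\end{equation}
The class $\Sc^c$ is stable under $\partial_s$, and $\Sc^c\Sc^{c'}\subset\Sc^{c+c'}$. If $w\in\Sc^c$ with $c<0$ and $\sigma_0$ is large, then $|w|\leq\frac12$. In that case the binomial series and the Leibniz rule give $(1+w)^{-k}-1\in\Sc^c$ for each $k\geq1$.

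\emph{Step 3: the function $\Psi$.} Fix a real, non-zero $\chi\in C_0^\infty((0.09,0.1))$. For $j\geq1$ put
$$
\alpha_j(\sigma)=\chi(j/\sigma)\Big(\frac{\sigma}{2\sum_k\chi(k/\sigma)^2}\Big)^{1/2},\qquad\text{so that}\quad2\sum_j\alpha_j^2=\sigma .
$$
For large $\sigma$ the sum over $k$ is comparable to $\sigma$. So $\alpha_j$ and each of its derivatives are bounded, uniformly in $j$. Let $\nu,\nu'$ range over the numbers $\pm3^j$, and define functions of $(p,y)$ by
$$
\vartheta=-\rho'(p)\log\sigma,\qquad g_{\pm3^j}=\alpha_j(\sigma)e^{\pm i\vartheta},\qquad d_\nu=(\partial_y-2)g_\nu .
$$
Each derivative of $g_\nu$ is bounded by a power of $\sigma$, uniformly in $\nu$. On the support of $g_\nu$ we have $N^{0.9}\leq|\nu|\leq N$, and each point lies in at most $\sigma$ of these supports. Set
$$
\Psi=e^{-2\sigma}\sum_\nu|\nu|^{-1/2}g_\nu e^{i\nu p}.
$$
This function is real and smooth, and
\begin{equation}\label{Psi}
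\begin{aligned}
e^{2\sigma}\Psi_s&=\rho'(s)\sum_\nu|\nu|^{-1/2}d_\nu e^{i\nu p}\in\Sc^{-0.45},\\
e^{2\sigma}\Psi_p&\in\sum_\nu i\nu|\nu|^{-1/2}g_\nu e^{i\nu p}+\Sc^{-0.45}\subset\Sc^{0.5}.
\end{aligned}
\end{equation}
In the product of the two sums, the terms with $\nu'=-\nu$ add up to
$$
\sum_\nu i\operatorname{sgn}(\nu)\,g_\nu\overline{d_\nu}=2\sum_j\alpha_j^2\,\vartheta_y=\sigma\vartheta_y=-\rho'(p).
$$
Therefore
\begin{equation}\label{prod}
e^{4\sigma}\Psi_p\Psi_s\in-Y+\Sc^{-0.9},
\end{equation}
where
$$
Y=\rho'(p)\rho'(s)-\rho'(s)\sum_{\nu+\nu'\neq0}\frac{i\nu}{|\nu\nu'|^{1/2}}\,g_\nu d_{\nu'}e^{i(\nu+\nu')p}\in\Sc^{0.05}.
$$

\emph{Step 4: the function $R$ and the estimate of $m$.} Let $R=e^{-\sigma}(1+w)$, where $w=\sum_{\nu+\nu'\neq0}w^{\nu\nu'}e^{i(\nu+\nu')p}$ and
$$
w^{\nu\nu'}(p,y)=\frac{\nu}{(\nu+\nu')|\nu\nu'|^{1/2}}\int_0^\infty e^{-y'}(g_\nu d_{\nu'})(p,y+y')\,dy' .
$$
The function $w$ is real. It depends on $s$ only through the even function $y=\rho(s)$, which is why one integral serves both ends $s=\pm\delta$.

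We have $|\nu|\leq\frac32|\nu+\nu'|$. On the support of the integrand, $|\nu|$ and $|\nu'|$ lie between $N^{0.9}$ and $3^{y'/10}N$. Hence
$$
\sum_{\nu+\nu'\neq0}\Big(1+\frac{|\nu+\nu'|}N\Big)^2|\partial^kw^{\nu\nu'}|
\leq C_kN^{-0.9}\int_0^\infty e^{-y'}3^{y'/5}(\sigma+y')^{C_k}dy' ,
$$
and the integral is at most a constant times $\sigma^{C_k}$. It follows that
\begin{equation}\label{w}
w,\ w_s\in\Sc^{-0.9},\qquad w_p\in\Sc^{0.1}.
\end{equation}
In particular, $R$ is positive and of class $C^2$. By the definition of $w$,
$$
R_s=-\rho'(s)e^{-\sigma}\Big(1+\sum_{\nu+\nu'\neq0}\frac{\nu}{(\nu+\nu')|\nu\nu'|^{1/2}}\,g_\nu d_{\nu'}e^{i(\nu+\nu')p}\Big).
$$
Differentiating in $p$, we find $e^\sigma R_{ps}\in Y+\Sc^{-0.9}$. Together with \eqref{m} and \eqref{prod}, this gives
$$
m\in-4Y\big((1+w)^{-1}-(1+w)^{-4}\big)+\Sc^{-0.9}\subset\Sc^{-0.85}.
$$
By \eqref{S}, we have $|m|\leq\eta_0N^{-3/4}$ and $|\nabla m|\leq\eta_0N^{1/4}$, where $\eta_0\to0$ as $\sigma_0\to\infty$. So $m|m|^{1/3}$ is Lipschitz on the convex set $\Omega$, with constant $\frac43\eta_0^{4/3}$. Consequently $\|m\|_{C^{3/4}(\overline\Omega)}\leq C\eta_0$, which is stronger than required.

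\emph{Step 5: the estimate of $a$.} By \eqref{E},
$$
E=(1+w)^{-2}E_0+4(1+w)^{-3}e^{2\sigma}(w_p\Psi_s+w_s\Psi_p),
$$
where $E_0=-4e^{2\sigma}(\Psi_{ps}+\sigma_p\Psi_s+\sigma_s\Psi_p)\in\Sc^{0.5}$. Put
$$
a_0=\sum_\nu|\nu|^{-1/2}c_\nu e^{i\nu p},\qquad c_\nu=-4\rho'(s)(d_\nu+g_\nu).
$$
Since $\partial_t=\partial_p+\partial_s$, the terms of $E_0$ and of $\partial_ta_0$ in which a derivative falls on $e^{i\nu p}$ coincide. Thus $E_0-\partial_ta_0\in\Sc^{-0.45}$. By \eqref{Psi} and \eqref{w},
$$
E-\partial_ta_0=\sum_\iota F_\iota e^{i\nu_\iota p}\in\Sc^{-0.35}.
$$
This expression is linear in the terms of $\Psi$, and each factor coming from $w$ contributes two frequencies. So every $\nu_\iota$ is a sum of an \emph{odd} number of terms $\pm3^j$, all of which satisfy $3^j\geq N^{0.9}$ on the support of $F_\iota$. Such a sum is an odd multiple of the least $3^j$ involved. Hence $|\nu_\iota|\geq N^{0.9}$ on that support, and
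$$
E-\partial_ta_0=\partial_tF^{(1)}+F^{(2)},\qquad
F^{(1)}=\sum_\iota\frac{F_\iota}{i\nu_\iota}e^{i\nu_\iota p},\quad
F^{(2)}=-\sum_\iota\frac{\partial_tF_\iota}{i\nu_\iota}e^{i\nu_\iota p},
$$
with $F^{(1)},F^{(2)}\in\Sc^{-1.25}$. We define
$$
a(t,r)=a_0(t,r)+\operatorname{Re}\Big(F^{(1)}(t,r)+\int_0^tF^{(2)}(t',r)\,dt'\Big).
$$
The segment of integration lies in $\Omega$. The function $a$ is real, belongs to $C^1(\Omega)$, and satisfies $a_t=E$. By \eqref{S}, the Lipschitz norm of $a-a_0$ tends to zero as $\sigma_0\to\infty$.

It remains to estimate $a_0$. We have $|\rho'(s)|\leq C\sigma^{1+1/\kappa}$ and $|\vartheta_y|=|\rho'(p)|/\sigma\leq C\sigma^{1/\kappa}$. On the support of $c_{\pm3^j}$, the number $\sigma$ is comparable to $j$. Thus $|c_{\pm3^j}|\leq Cj^{\beta'}$ and $|\nabla c_{\pm3^j}|\leq Cj^C$. Only indices $j\geq0.09\,\sigma_0$ occur. For two points $X,X'\in\Omega$ at distance $h$, we obtain
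$$
|a_0(X)-a_0(X')|\leq C\sigma_0^{\beta'-\beta}\sum_{j\geq1}j^\beta\min\big(3^{-j/2},3^{j/2}h\big)\leq C\sigma_0^{\beta'-\beta}\omega_\beta(h).
$$
Likewise $|a_0|\leq C\sigma_0^{\beta'-\beta}$. For large $\sigma_0$, both $a$ and $m$ therefore extend to $\overline\Omega$ with norms less than $\eta$.

\emph{Step 6: the boundary.} By \eqref{theta}, \eqref{Psi} and \eqref{w},
$$
|v|+|\nabla v|\leq C\sigma^Ce^{-\sigma}N^{1/2}\leq Ce^{-\sigma/2}.
$$
This decays faster than any power of the distance to $\partial\Omega$. Extended by zero, $v$ is of class $C^1$. The functions $v_t$ and $(\partial_r-ia)v$ decay in the same way, so their distributional derivatives contain no boundary terms. Hence \eqref{1d} holds on $\R^2$.
\end{proof}

We now prove Theorem \ref{T:non}. Let $r=|x|$, and let $\mathbf e_r,\mathbf e_\phi$ be the polar frame, so that $\mathbb A_B=Br\,\mathbf e_\phi$. We look for the potential and the solution in the form
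$$
\mathbb A_B+A=a(t,r)\,\mathbf e_r+b(t,r)\,\mathbf e_\phi,\qquad u=r^{-1/2}v(t,r),
$$
with $a,b$ continuous, and with $v\in C^1$ supported away from $r=0$. The vector field $bu\,\mathbf e_\phi$ is divergence free in the sense of distributions. Therefore
$$
Pu=r^{-1/2}\Big(\partial_t^2v-(\partial_r-ia)^2v+\Big(b^2+q-\frac1{4r^2}\Big)v\Big).
$$
Let $r_0>0$ be the solution of $B^2r_0^2+q=1/(4r_0^2)$. Apply Proposition \ref{P:1d} with small parameters $\delta$ and $\eta'$, and translate $\Omega$ so that its centre is $(T/2,r_0)$. On $\overline\Omega$ put
$$
b=\Big(\frac1{4r^2}-q+m\Big)^{1/2}.
$$
The expression under the root is close to $B^2r_0^2>0$. With this choice $Pu=0$, whatever the values of $a$ and $b$ outside $\overline\Omega$.

The smooth function $(1/(4r^2)-q)^{1/2}-Br$ vanishes at $r_0$. Hence
$$
\|a\|_{C^{\omega_\beta}(\overline\Omega)}+\|b-Br\|_{C^{\omega_\beta}(\overline\Omega)}\leq C\Big(\eta'+\delta+\frac{\delta}{\omega_\beta(\delta)}\Big),
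$$
with $C$ independent of $\delta$ and $\eta'$. Since $\omega_\beta$ is subadditive, McShane's extension followed by a truncation extends $a$ and $b-Br$ to the plane with the same norms. We multiply the extensions by a fixed cut-off function, supported in $(0,T)\times(0,\infty)$ and equal to $1$ near $(T/2,r_0)$. Then $A=a\,\mathbf e_r+(b-Br)\,\mathbf e_\phi$ has compact support, and $\|A\|_{C^{\omega_\beta}}<\eta$ when $\delta$ and $\eta'$ are small. \qed

\section{Landau Hamiltonian in $\R^{2d}$}\label{SEC:n}

In $\R^{2d}$, with $B_1,\dots,B_d>0$, we take
$$
\mathbb A_B=(-B_1x_2,B_1x_1,\dots,-B_dx_{2d},B_dx_{2d-1}).
$$
Sections \ref{SEC:Fourier}--\ref{SEC:un} use neither the dimension nor the values of the Landau levels, apart from their positive lower bound. So Theorems \ref{T:wp}, \ref{T:div} and \ref{T:un} hold in $\R^{2d}$ with the same proofs. The uniqueness threshold also remains sharp.

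\begin{thm}[Non-uniqueness in $\R^{2d}$]
Let $\beta>1$, and let $q$ be a real constant. There are potentials on $\R\times\R^{2d}$, of arbitrarily small $C^{\omega_\beta}$ norm, for which \eqref{CP} has a non-zero finite energy solution of class $C^1$ vanishing for $t$ outside a compact subset of $(0,T)$.
\end{thm}

\begin{proof}
Let $\phi(x_3,\dots,x_{2d})$ be the Gaussian ground state of the Landau Hamiltonian in the last $2d-2$ variables. Its eigenvalue is $q_0=2(B_2+\dots+B_d)$. Let $A$ and $u$ be given by Theorem \ref{T:non} for $B=B_1$ and the constant $q+q_0$. Then $u(t,x_1,x_2)\phi(x_3,\dots,x_{2d})$ is the required solution for the potential $(A(t,x_1,x_2),0,\dots,0)$.
\end{proof}

\end{document}
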